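# Film Scattering from Gaussian Interfaces in Microemulsion and Sponge Phases

Claude

*Autonomous unpublished manuscript*

## Abstract

Level surfaces of Gaussian random fields are used to study the scattering of balanced microemulsions and sponge phases in film contrast. Gompper and Goos found that this model misses the observed peak at finite wavevector, and concluded that Gaussian surfaces misrepresent the structure. We show that the peak is lost through the definition of the film. For the usual film, whose thickness varies inversely with the gradient of the field, we prove that the intensity is monotonic for a wide class of spectra and every symmetric profile. For a thin film of constant thickness on the *same* surfaces, we prove that there is a peak whenever the bulk spectrum satisfies an explicit bound on its width. As the width goes to zero, the peak approaches twice the bulk wavevector. With the Teubner-Strey spectrum we also obtain a film correlation function which falls below its asymptotic value and, for large correlation length, a $1/k$ regime preceding the peak. All orders of the expansion in the field are controlled, and there are no adjustable couplings.

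## 1. Introduction

In a bicontinuous microemulsion, a disordered sheet of amphiphile separates two interpenetrating labyrinths of oil and water. In a sponge phase, a bilayer divides a single solvent in the same way [1]. Scattering in bulk contrast shows a peak near a wavevector $q$, with a width set by the correlation length $\xi$ [2]. Scattering in film contrast probes the sheet itself. It typically shows a $1/k$ decay, followed by a weak peak or shoulder [3,4].

A simple geometrical model identifies the sheet with a level surface of a Gaussian random field $\Phi$ [5-7]. Gompper and Goos [8] compared this model with simulations of a Ginzburg-Landau theory. They found good agreement for the bulk scattering and the scaled Euler characteristic, but two discrepancies in film contrast. The Gaussian correlation function never falls below its asymptotic value, and the Gaussian intensity has no peak, even for $q\xi\to\infty$. Their main conclusion, that Gaussian level surfaces are not an accurate model of microemulsions, rests on the missing peak. A peak can be obtained in a Landau theory with a second order parameter [4], at one-loop order and with fitted couplings.

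The film of Ref. [8] is the region between two nearby levels of $\Phi$. This definition goes back to Berk [5] and is still used to analyze neutron data [9]. All $n$-point functions of its thin limit have recently been calculated [10]. However, the thickness of this film is proportional to $1/|\nabla\Phi|$, whereas an amphiphilic layer has a nearly fixed area per molecule. The correlation function of a uniformly covered surface has been studied numerically [11], and in Ref. [10] the two functions were found to behave similarly. In the mathematical literature, fluctuations of the area of level surfaces have been studied mainly on large scales, where the term quadratic in the field cancels for monochromatic waves [12-14].

We investigate here the uniformly covered surface at finite wavevector, and show that both discrepancies disappear. The main tool is an upper bound on the film correlation function, which holds for every spectrum and whose Fourier transform is known explicitly.

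## 2. Gaussian Model

Let $\Phi(\mathbf r)$ be a homogeneous, isotropic Gaussian field in three dimensions, with $\langle\Phi\rangle=0$, $\langle\Phi^2\rangle=1$ and spectrum $G_0(p)$. Its correlation function is

$$g(r)=\langle j_0(pr)\rangle ,\tag{1}$$

where $j_n$ are the spherical Bessel functions. Functions of $p$ are averaged with the normalized weight $p^2G_0(p)\,dp$, which may contain $\delta$-functions. We assume a cutoff $p\le\Lambda$, so that $\Phi$ is smooth, and $\langle p^{-2}\rangle<\infty$. The variational approach of Ref. [8] gives the Teubner-Strey form

$$G_0(p)\propto\left[(p^2-q^2+\xi^{-2})^2+4q^2\xi^{-2}\right]^{-1},\tag{2}$$

for which $g\to e^{-r/\xi}j_0(qr)$ as $\Lambda\to\infty$.

We choose the unit of length such that $\langle p^2\rangle=1$. Then $\mathbf X=\sqrt3\,\nabla\Phi$ is a standard normal vector, independent of $\Phi$ at the same point. The two film densities, normalized to unit mean, are

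$$\rho_v=\sqrt{2\pi}\,\delta(\Phi),\qquad \rho=\sqrt{\pi/8}\;|\mathbf X|\,\rho_v .\tag{3}$$

Here $\rho_v$ is the film of variable thickness, with correlation function $(1-g^2)^{-1/2}\ge1$. The density $\rho$ is proportional to the area measure of the surface $\Phi=0$, and describes a thin film of constant thickness. We want to study

$$G(r)=\langle\rho(0)\rho(\mathbf r)\rangle,\qquad I(k)=\int d^3r\,e^{i\mathbf k\cdot\mathbf r}\,[G(r)-1].\tag{4}$$

By a peak we mean a local maximum at $k>0$ which exceeds the intensity at some smaller wavevector.

## 3. Methods

### 3.1 Expansion in Wick Products

Densities such as (3) can be expanded in Wick products. The expansion converges in mean square after integration against a test function [13,15]. In particular,

$$\rho_v=\sum_{n\ge0}a_n:\!\Phi^{2n}\!:\,,\qquad a_n=\frac{(-1)^n}{2^nn!},\qquad \gamma_n\equiv(2n)!\,a_n^2=4^{-n}\binom{2n}{n}.$$

We also need the auxiliary density

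$$U=\tfrac16\rho_v\,(|\mathbf X|^2-3)=\tfrac12\rho_v:\!(\nabla\Phi)^2\!:\,.$$

Its term of order $2n$ is $-na_n:\!\Phi^{2n-2}(\nabla\Phi)^2\!:$. After symmetrization in the wavevectors $\mathbf p_1,\dots,\mathbf p_{2n}$, with sum $\mathbf k$, this differs from the corresponding term of $\rho_v$ by the factor

$$u_n=\frac{\sum_{i\ne j}\mathbf p_i\cdot\mathbf p_j}{4n-2}=\frac{k^2-\sum_jp_j^2}{4n-2}.\tag{5}$$

By Wick's theorem, the intensity of a combination $\alpha\rho_v+\alpha'U$ is therefore

$$\sum_{n\ge1}\gamma_n(2\pi)^3\Big\langle(\alpha+\alpha'u_n)^2\,\delta\big(\mathbf k-\textstyle\sum_j\mathbf p_j\big)\Big\rangle ,\tag{6}$$

where the $\mathbf p_j$ are drawn independently from the spectrum.

Since $\langle|\mathbf X|^3\rangle=4\langle|\mathbf X|\rangle$, the Hermite expansion of $\sqrt{\pi/8}\,|\mathbf X|$ begins with $1+(|\mathbf X|^2-3)/6$. Thus $\rho$ and $\rho_v+U$ agree to second order.

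For fixed $p_1$ and $p_2$, the vector $\mathbf p_1+\mathbf p_2$ has density $\Theta/(8\pi kp_1p_2)$, where $\Theta=1$ for $|p_1-p_2|\le k\le p_1+p_2$ and $\Theta=0$ otherwise. Different orders are uncorrelated, and each contributes a non-negative intensity. We obtain the lower bound

$$I(k)\ge I_2(k)=\frac{\pi^2}{2k}\left\langle\frac{(1+k^2/2-z)^2}{p_1p_2}\,\Theta\right\rangle,\qquad z=\frac{p_1^2+p_2^2}{2}.\tag{7}$$

### 3.2 Correlations of the Gradients

To establish a peak we also need an upper bound, which must include all orders. The Kac-Rice formula [16] gives

$$G=\frac{N}{\sqrt{1-g^2}},\qquad N=\frac\pi8\big\langle\,|\mathbf X(0)|\,|\mathbf X(\mathbf r)|\;\big|\;\Phi(0)=\Phi(\mathbf r)=0\,\big\rangle .\tag{8}$$

We define

$$b=-\sqrt3g',\quad l=-3g'',\quad t=-\frac{3g'}r,\quad \beta=\frac{b^2}{1-g^2},\quad c=l-g\beta,\quad y=c^2+2t^2 .$$

Under the condition in (8), the three Cartesian components are independent. The two components perpendicular to $\mathbf r$ have variance 1, and covariance $t$ between the two points. The parallel component has variance $1-\beta$ and covariance $c$. Hence $0\le\beta\le1$, $|t|\le1$ and $|c|\le1-\beta$.

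As in Ref. [17], we write $|\mathbf X|$ as twice the average of $|\mathbf e\cdot\mathbf X|$ over unit vectors $\mathbf e$. Let $\mu$ be the parallel component of $\mathbf e$. Then $\mathbf e\cdot\mathbf X$ has standard deviation $a=\sqrt{1-\beta\mu^2}$, and the covariance between the two points is $s=c\mu\mu'+t\,\mathbf e_\perp\cdot\mathbf e'_\perp$. Mehler's formula yields

$$N=\sum_{n\ge0}d_n^2\;\overline{aa'\,(s/aa')^{2n}} ,\tag{9}$$

where the bar denotes the average over $\mathbf e$ and $\mathbf e'$. The $d_n$ are the normalized Hermite coefficients of $\sqrt{\pi/2}\,|x|$, so that

$$d_0^2=1,\qquad d_1^2=\tfrac12,\qquad \sum_{n\ge2}d_n^2=\kappa\equiv\tfrac12(\pi-3).$$

The term $n=0$ is $A^2$, where $A=\int_0^1a\,d\mu\le1-\beta/6-\beta^2/40-\beta^3/112$. Squaring gives

$$A^2\le1-\beta/3-\beta^2/45 .\tag{10}$$

The term $n=1$ is $c^2D^2/2+t^2B^2$, with $D=\int_0^1\mu^2d\mu/a$ and $B=\int_0^1(1-\mu^2)\,d\mu/(2a)$. Since $1/a\ge1$ increases with $\mu$, we have $1/3\le B\le D$. Successive Taylor coefficients of $D(\beta)$ have the ratio

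$$\frac{(2n+1)(2n+3)}{(2n+2)(2n+5)}\le\frac{n+3/10}{n+1},$$

which implies

$$1+3\beta/10\le3D\le(1-\beta)^{-3/10}.\tag{11}$$

For $n\ge2$ we use $|s|\le aa'$, $aa'\ge1-\beta$, and $\overline{s^4}=(y^2+2c^4+4t^4)/75\le y^2/25$. Thus

$$A^2+\frac y{18}\le N\le1-\frac\beta3-\frac{\beta^2}{45}+\frac{y}{18(1-\beta)^{3/5}}+\frac{\kappa y^2}{25(1-\beta)^3}.\tag{12}$$

This estimate is useful at large distances. We now show that at *all* distances

$$N\le1-\frac\beta3+\frac7{216}\,(\beta^2+2y).\tag{13}$$

Let $\lambda=c/(1-\beta)$; the case $\beta=1$ follows by continuity. Eq. (9) is a power series in $t^2$ and $\lambda^2$ with non-negative coefficients. At $t=\lambda=1$ the two gradients coincide, so its value is $M=\pi(3-\beta)/8$. At $t=0$, $\lambda=1$ its value is $A^2+Y$, with

$$Y=\sum_{n\ge1}d_n^2\left[\int_0^1a\left(\mu\sqrt{1-\beta}/a\right)^{2n}d\mu\right]^2 .$$

It follows that

$$N\le A^2+\lambda^2Y+t^2(M-A^2-Y).\tag{14}$$

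For $n\ge2$ the integrand in $Y$ is at most $\mu^4\sqrt{1-\beta}$. With (11), $(1-\beta)^{2/5}\le1-2\beta/5$ and $36\kappa/25<0.102$, we find

$$2-2.8\beta-0.4\beta^2\le36Y\le(1-\beta)(2.102-0.8\beta).$$

Furthermore, $36(M-1+\beta/3)\le6.42-2.13\beta$.

The right-hand sides of (13) and (14) are linear in $t^2$ and $\lambda^2$, so it suffices to compare them at the corners of the unit square:

| $(t^2,\lambda^2)$ | value of (14) | lower bound on $36\,[(13)-(14)]$ |
|---|---|---|
| $(0,0)$ | $A^2$ | $0$ |
| $(0,1)$ | $A^2+Y$ | $0.23-1.77\beta+3.5\beta^2$ |
| $(1,0)$ | $M-Y$ | $0.24-0.67\beta+0.76\beta^2$ |
| $(1,1)$ | $M$ | $0.58-2.54\beta+3.5\beta^2$ |

The three quadratics have negative discriminants. This proves (13).

### 3.3 Bounds on the Intensity

We first note some regularity properties. The Fourier transform of $I_2$ is $G_2=g^2/2-b^2/3+(l^2+2t^2)/18$. The remainder $R=G-1-G_2$ is $O(1/r)$ for $r\le1$. By (12), it is $O(g^4+b^4+l^4+t^4)$ for $r\ge1$.

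Each of $g,b,l,t$ has the form $\langle p^jf(pr)\rangle$, with $0\le j\le2$ and $f(x)=O(1/(1+x))$. By Minkowski's inequality, its $L^4$ norm is at most $\|f\|_4\langle p^{j-3/4}\rangle$. Thus $R$ is integrable, and $I-I_2$ is continuous, non-negative, and vanishes for $k\to\infty$. Since $I_2$ is upper semicontinuous and vanishes for $k>2\Lambda$, any inequality $I(k_1)<I(k_2)$ with $0<k_1<k_2$ implies a peak.

Suppose that a sequence of spectra concentrates at a single wavenumber $q>0$, with $\langle p^{-2}\rangle$ bounded. Since $-2<j-3/4<2$, the functions $g,b,l,t$ converge in $L^4$, and pointwise for $r>0$, to those calculated from $j_0(qr)$. The bounds on $R$ are uniform along the sequence. By dominated convergence, $I-I_2$ then converges uniformly in $k$.

We now turn to the upper bound. The conditional distribution of Section 3.2 gives the correlation functions of $\rho_v+U$ and of $U$ as

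$$G_*=\frac{(1-\beta/6)^2+y/18}{\sqrt{1-g^2}},\qquad G_U=\frac{\beta^2+2y}{36\sqrt{1-g^2}}\ge0 .$$

Eq. (13) therefore states that

$$G\le G_*+\tfrac16G_U .\tag{15}$$

This inequality carries over to any average over wavevectors whose kernel in real space is non-negative. We use

$$\bar I_K=\frac2{K^2}\int_0^Kk\,I(k)\,dk=\int d^3r\,[G(r)-1]\,j_0(Kr/2)^2 .\tag{16}$$

With (6) we obtain $\bar I_K\le\bar I^{+}_K$, where

$$I^+(k)=\sum_{n\ge1}\gamma_n(2\pi)^3\Big\langle P(u_n)\,\delta\big(\mathbf k-\textstyle\sum_j\mathbf p_j\big)\Big\rangle,\qquad P(u)=(1+u)^2+\tfrac16u^2 .\tag{17}$$

Note that $P$ increases for $u>-6/7$, and that $\langle P(u)\rangle=P(\langle u\rangle)+\frac76\mathrm{var}(u)$.

For $n\ge2$ and fixed moduli $p_j$, the directional average of $(2\pi)^3\delta(\mathbf k-\sum_j\mathbf p_j)$ is bounded by Hölder's inequality,

$$\int d^3r\,j_0(kr)\prod_{j=1}^{2n}j_0(p_jr)\le C_n\prod_jp_j^{-3/(2n)},\qquad C_n=\int d^3r\,j_0(r)^{2n}.\tag{18}$$

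The first integrals are $C_2=\pi^2$, $C_3=\pi^2/2$ and $C_4=\pi^2/3$. For $n\ge5$ we use $\gamma_n\le(\pi n)^{-1/2}$, together with $j_0\le e^{-r^2/6}$ for $r\le\pi$ and $|j_0|\le1/r$ beyond. This gives

$$\sum_{n\ge2}\gamma_nC_n\le\frac{239}{384}\pi^2+3\sqrt3\,\pi\sum_{n\ge5}n^{-2}+10^{-3}<9.78<\pi^2 .\tag{19}$$

## 4. Films of Variable Thickness

Consider first a film density $f(\Phi)$, where $f$ is any even function with $\langle f^2\rangle<\infty$, or a $\delta$-function. This includes the layer between two symmetric levels, of any thickness. Its connected correlation function is a series in $g^2$ with non-negative coefficients. Convolutions of non-negative, radially non-increasing functions are again radially non-increasing [18]. It is therefore enough to examine the Fourier transform of $g^2$, which is proportional to

$$\frac1k\int dp_1\,dp_2\;h(p_1)h(p_2)\,\Theta,\qquad h(p)=p\,G_0(p).\tag{20}$$

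Assume that $h$ is unimodal. Then it is a superposition of indicator functions of nested intervals. For each pair of intervals, we fix a point $p$ in the smaller one and integrate over the larger one, $\mathcal B$. This expresses (20) as a positive superposition of functions $\ell(k)/k$, where $\ell(k)$ is the length of $\mathcal B\cap[\,|p-k|,\,p+k\,]$ and $p\in\mathcal B$.

We have to show that $k\ell'\le\ell$. For $k<p$, an endpoint $p\pm k$ contributes 1 to $\ell'$ only if it lies in $\mathcal B$. The segment joining it to $p$ then contributes $k$ to $\ell$. For $k>p$, we have $\ell'\le0$ unless $p+k\in\mathcal B$ and $k-p\notin\mathcal B$, in which case $\ell'=1$. But then $[p,p+k]\subset\mathcal B$ forces $k-p<p$, so that $\ell\ge k$.

Thus, *if $pG_0(p)$ is unimodal, no symmetric film defined by the value of $\Phi$ has a peak.* For $G_0^{-1}=p^4+b_2p^2+b_0$, the sign of $h'$ is that of $b_0-b_2p^2-3p^4$, which changes once. This proves the observation of Ref. [8] for all $q\xi$, all cutoffs and all film thicknesses.

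Some condition on the spectrum is necessary. For two sharp shells of radii $p$ and $2p$, the function (20) jumps upward at $k=p$, while the higher orders are continuous.

## 5. Film Correlation Function

From here on we consider the film of constant thickness. Let $r_0$ be a simple zero of $g$ at which

$$|g''(r_0)|\le\langle p^2\rangle^{1/2}\,|g'(r_0)| .\tag{21}$$

At this point $\beta=b^2\le1$ and $c^2=l^2\le3b^2$. Since $g\ge1-r^2/6$, we have $r_0^2\ge6$, and hence $t^2=3b^2/r_0^2\le b^2/2$. Therefore $\beta^2+2y\le9b^2$, and (13) gives

$$G(r_0)\le1-\frac{g'(r_0)^2}{8\langle p^2\rangle}<1 .\tag{22}$$

For the spectrum (2), let $\Lambda\to\infty$ at fixed $q$ and $\xi$ in physical units. Then $g$, $g'$ and $g''$ converge locally uniformly for $r>0$, the last by Dirichlet's test. The limit has a simple zero at $\pi/q$, while $\langle p^2\rangle$ diverges, so (21) is eventually satisfied.

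Thus, *for every $q\xi>0$ and sufficiently large cutoff, the film correlation function falls below its asymptotic value.*

## 6. Scattering Intensities

### 6.1 Existence of the Peak

We characterize the width of the spectrum by a number $\epsilon$ such that

$$\langle p^4\rangle/\langle p^2\rangle^2\le1+\epsilon,\qquad\langle p^2\rangle\langle p^{-2}\rangle\le1+\epsilon .\tag{23}$$

No assumption is made about its shape. We take $\epsilon=1/50$, which for a narrow line without long tails corresponds to a relative standard deviation of about 7%.

Let $x=p^2$ and $0<\theta\le1$. By Jensen's inequality, $1\le\langle p^{-\theta}\rangle\le(1+\epsilon)^{\theta/2}$. Both $\langle(1-x)^2\rangle$ and $\langle(1-x)^2/x\rangle$ are at most $\epsilon$, so that

$$\langle(1-x)^2p^{-\theta}\rangle\le\epsilon,\qquad 0\le\langle(1-x)p^{-\theta}\rangle=\langle(1-x)(p^{-\theta}-1)\rangle\le\epsilon .$$

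If the spectrum is reweighted by $p^{-\theta}$, the variable $1-x$ thus has a mean in $[0,\epsilon]$ and a variance of at most $\epsilon$.

We now evaluate (17) with $K=1$. In the term $n=1$ we use $\Theta\le1$ and reweight with $\theta=1$. The variable $k$ is then uniform on $[0,1]$. The mean of $u_1$ lies in $[-5/6,-5/6+\epsilon]$, and its variance is at most $1/45+\epsilon/2$.

In the terms $n\ge2$ we use (18) and reweight with $\theta=3/(2n)$. Now $k^2$ is uniform on $[0,1]$. For $\epsilon\le1/2$, the mean of $u_n$ lies in $[-7/12,(\epsilon-1)/2]$. Its variance is at most $(1/12+2n\epsilon)/(4n-2)^2$, which is largest for $n=2$. With (19) we arrive at

$$\frac{\bar I_1}{\pi^2}\le(1+\epsilon)\left[P\!\left(\epsilon-\tfrac56\right)+\tfrac76\left(\tfrac1{45}+\tfrac\epsilon2\right)\right]+(1+\epsilon)^{3/2}\left[P\!\left(\tfrac{\epsilon-1}2\right)+\tfrac7{216}\left(\tfrac1{12}+4\epsilon\right)\right].\tag{24}$$

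For $\epsilon=1/50$ the two terms are less than $0.187$ and $0.315$. Hence there is a wavevector $k_1\in(0,1)$ with

$$I(k_1)<0.502\,\pi^2 .\tag{25}$$

Next we evaluate (7) at $k=\sqrt3$. Let $\sigma=p_1p_2\le z$. From $1/z\ge2-z$ we get

$$(5/2-z)^2/\sigma\ge L(z)\equiv15/2-21z/4,\qquad\langle L(z)\rangle=9/4 .$$

There are two ways in which $\Theta$ can vanish. If $|p_1-p_2|>\sqrt3$, then $z>3/2$ and $L(z)<0$, so that nothing is lost. If $p_1+p_2<\sqrt3$, then $\sigma<3/4$ and

$$L(z)\le L(\sigma)\le10.5\,(\sigma^{-1}-\sigma)^2 .$$

The last inequality holds at $\sigma=3/4$, and its right-hand side grows faster than its left as $\sigma$ decreases. By independence, $\langle(\sigma^{-1}-\sigma)^2\rangle=\langle p^{-2}\rangle^2-1\le0.0404$. Therefore

$$I(\sqrt3)\ge\frac{\pi^2}{2\sqrt3}\left(\frac94-10.5\times0.0404\right)>0.526\,\pi^2 .\tag{26}$$

Comparison of (25) and (26) gives our main result. *For every spectrum which satisfies (23) with $\epsilon=1/50$, a film of constant thickness on the Gaussian level surface has a scattering peak at finite wavevector.*

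Broader spectra can be treated when their shape is known. Let $p^2$ be uniform on $[2/3,4/3]$, so that the band edges differ by a factor $\sqrt2$. Then (23) holds with $\epsilon=0.04$, and (24) gives $\bar I_1<0.541\pi^2$. At $k=2\sqrt{2/3}$ we always have $\Theta=1$. Eq. (7), with $p_1p_2\le z$ and Jensen's inequality, gives $I\ge\pi^2k^3/8>0.544\pi^2$. There is again a peak.

### 6.2 Position of the Peak

For a monochromatic field, $p=q=1$, Eq. (7) becomes

$$I_2(k)=\pi^2k^3/8\quad(k\le2),\qquad I_2(k)=0\quad(k>2).\tag{27}$$

Its vanishing at $k=0$ is the cancellation of Refs. [12,13]. Since $I-I_2$ is continuous, the full intensity drops by exactly $\pi^2$ at $k=2$. We now show that it is increasing just below this point.

We write $G=G_*+F$, where $F$ is integrable by the argument of Section 3.3, and first bound the positive part $F_+$. For $r\le2\pi$ we use $F\le G_U/6$ and $j_0(r/6)^2\ge27/(4\pi^2)$. For $k\le1/3$ we have $|u_1|\le1$, and $|u_n|\le2/3$ for $n\ge2$. Eqs. (6), (16) and (19) with $K=1/3$ then give

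$$\int_{r\le2\pi}F_+\,d^3r\le\frac16\cdot\frac{4\pi^2}{27}\left(3+\frac49\right)\pi^2<8.3 .$$

For $r\ge2\pi$ we use $r^2j_1^2\le1+r^{-2}$, $r^2j_2^2\le1+3r^{-2}+9r^{-4}$, and $l^2+2t^2=3j_0^2+6j_2^2$. These imply $\beta<0.08$ and $y<10/r^2$. From (12), maximizing over $\beta$ in the second step,

$$F\sqrt{1-g^2}\le-\beta^2/20+0.036\,\beta y+0.0037\,y^2\le0.0102\,y^2 .$$

This region contributes less than $2.1$ to the integral of $F_+$.

The intensity belonging to $G_*$ is

$$I_*(k)=I_2(k)+\sum_{n\ge2}\gamma_n\left(\frac{2n-2+k^2}{4n-2}\right)^2J_n(k),\tag{28}$$

where $J_n\ge0$ is the Fourier transform of $j_0^{2n}$. By (19), $\sum_{n\ge3}\gamma_nC_n<5\pi^2/8$. The sum in (28) at $k=0$ is therefore less than $\pi^2(1/24+5/32)<2$. Since $I-I_2\ge0$, it follows that $\int F\,d^3r>-2$, and hence

$$\int|F|\,d^3r<2\,(8.3+2.1)+2=22.8 .$$

Because $|xj_1(x)|<1.07$, the Fourier transform of any integrable radial function $f$ has a slope of modulus at most $(1.07/k)\int|f|\,d^3r$. For $k\to2^-$ the contributions to $I'(k)$ are as follows.

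- The term $I_2$ gives $3\pi^2/2>14.80$.
- The term $n=2$ of (28), with the random-flight result $J_2=\pi^2(1-3k/8)$ for $k\le2$, gives $-\pi^2/64>-0.16$.
- In the terms $n\ge3$, the squared factor is increasing and at most $16/25$. Together they give more than $-0.535\cdot\frac{16}{25}\cdot\frac58\pi^2>-2.12$.
- The function $F$ gives more than $-0.535\times22.8>-12.20$.

The sum is positive. Thus *the monochromatic intensity has a peak exactly at $k=2q$.*

For every small $\eta>0$, the value $I(2-\eta/2)$ therefore exceeds both $I(2-\eta)$ and $I(2+\eta)$. As $\epsilon\to0$, the function $I_2$ converges to (27) at these three points, and $I-I_2$ converges uniformly by Section 3.3. The strict inequalities persist, so *all sufficiently narrow spectra have a peak arbitrarily close to $2q$.* This includes the spectrum (2) for $q\xi\to\infty$ at fixed $\Lambda>q$.

### 6.3 Rough Interfaces

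The tail of the spectrum (2) describes roughness on scales smaller than the domain size. It survives for $q\xi\to\infty$ if $\Lambda/(q^2\xi)$ is kept fixed. The probability density of $p$ has the tail $4/(\pi\xi p^2)$, so that

$$\frac{q^2}{\langle p^2\rangle}\to m=\left(1+\frac{4\Lambda}{\pi q^2\xi}\right)^{-1}.$$

In (7), the factor $\Theta$ requires $p_1$ and $p_2$ to be large together. The tail therefore contributes only $O(\xi^{-2})$, and

$$I_2(k)\to\frac{\pi^2}{2q^2k}\left(1-m+\frac{mk^2}{2q^2}\right)^2\qquad(0<k<2q).\tag{29}$$

The limit is zero for $k>2q$. The remainder $I-I_2$ converges uniformly to a continuous, non-negative function.

For $r>0$, the limiting covariances are those of a monochromatic field with $\mathbf X=\sqrt3\,\nabla\Phi+\sqrt{1-m}\,\boldsymbol\zeta$, where $\boldsymbol\zeta$ is an independent standard normal vector at each of the two points. Averaging $U$ over $\boldsymbol\zeta$ gives $\frac12\rho_v:\!(\nabla\Phi)^2\!:$ as before. Hence (17) remains valid, with $p_j=q$ and $u_n=m(k^2/q^2-2n)/(4n-2)$.

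We choose $K=q$. Then $u_1$ has mean $-5m/6$ and variance $m^2/45$, while $-2m/3\le u_n\le-m/2$ for $n\ge2$. This yields

$$\frac{q^3\bar I_q}{\pi^2}\le2-\frac83m+\frac{203}{180}m^2,\qquad\frac{q^3I(2q^-)}{\pi^2}\ge\frac{(1+m)^2}{4}.\tag{30}$$

On $[0,1]$ the first bound decreases with $m$ and the second increases. At $m=0.7$ they are $0.686$ and $0.7225$. At $m=1$ they differ by more than a factor of two.

Thus, *for $0<\Lambda/(q^2\xi)\le1/3$ the limiting intensity decays as $1/k$, passes through a minimum, rises to a peak, and drops at $2q$.* By pointwise convergence, the minimum and the peak persist for large finite $q\xi$. The $1/k$ law is familiar for densities quadratic in the field [3,14]. Here its amplitude is fixed by the roughness.

## 7. Discussion

We have compared two ways of placing an amphiphilic film on the level surface of a Gaussian random field. If the film is defined by the value of the field, its intensity is monotonic whenever $pG_0(p)$ is unimodal. If it has constant thickness, the same surfaces give negative correlations at intermediate distances and, for sufficiently structured phases, a peak which approaches $2q$. The two definitions therefore differ qualitatively already for two-point functions. Eq. (7) has a structure similar to the one-loop result of Ref. [4], but its coefficients follow from geometry.

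The simulations of Ref. [8] and their Gaussian counterpart both used the layer between two levels. Their disagreement remains evidence that the Ginzburg-Landau *field* is not Gaussian. However, $\delta(\Phi)$ changes when $\Phi$ is multiplied by a positive function, although the surface does not. If $\Phi$ is replaced by the signed distance to its own zero surface, the definition of Ref. [8] gives exactly our density $\rho$. It is plausible that the interfacial profile of the Ginzburg-Landau model acts in a similar way, by keeping $|\nabla\Phi|$ nearly constant on the surface. We have not proved this.

Our conditions on the spectrum are sufficient, and we do not expect them to be sharp. In particular, they do not decide whether the spectrum (2) gives a peak or only a shoulder at the values $q\xi\lesssim10$ considered in Ref. [8]. This question can be addressed by evaluating the exact expressions (8) and (9). The qualitative issue is settled: *a peak in film contrast does not rule out Gaussian level surfaces as a model of bicontinuous microemulsions.*

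## References

[1] U. S. Schwarz and G. Gompper, Lect. Notes Phys. **600**, 107 (2002).

[2] M. Teubner and R. Strey, J. Chem. Phys. **87**, 3195 (1987).

[3] D. Roux, C. Coulon, and M. E. Cates, J. Phys. Chem. **96**, 4174 (1992).

[4] G. Gompper and M. Schick, Phys. Rev. E **49**, 1478 (1994).

[5] N. F. Berk, Phys. Rev. Lett. **58**, 2718 (1987); Phys. Rev. A **44**, 5069 (1991).

[6] M. Teubner, Europhys. Lett. **14**, 403 (1991).

[7] P. Pieruschka and S. Marčelja, J. Phys. II France **2**, 235 (1992).

[8] G. Gompper and J. Goos, Phys. Rev. E **50**, 1325 (1994); arXiv:cond-mat/9406112.

[9] C. J. Gommes, R. Zorn, S. Jaksch, H. Frielinghaus, and O. Holderer, arXiv:2106.13688.

[10] A. M. Cherkasov, K. M. Gerke, and A. Khlyupin, Phys. Rev. Lett. **136**, 196101 (2026).

[11] Z. Ma and S. Torquato, Phys. Rev. E **98**, 013307 (2018).

[12] M. V. Berry, J. Phys. A **35**, 3025 (2002).

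[13] L. Gass, arXiv:2501.07356.

[14] L. Gass, G. Peccati, and M. Stecconi, arXiv:2606.07842.

[15] M. F. Kratz and J. R. León, J. Theor. Probab. **14**, 639 (2001).

[16] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Chap. 6.

[17] M. Stecconi and A. P. Todino, arXiv:2505.22350.

[18] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).
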